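\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\swapnumbers
\newtheorem{defn}{Definition}[subsection]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\renewcommand{\labelenumi}{{\rm(\textit{\roman{enumi}})}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathrm H}
\newcommand{\RR}{\mathrm R}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\PP}{\mathscr P}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rshom}{\RR\mathscr H\!\mathit{om}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title{Division Torsors and the Pairings\\ of Bester and Grothendieck}
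\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a semistable abelian variety over a complete discretely valued field of
characteristic $p$ with algebraically closed residue field. Bester's flat duality
induces a pairing between its group of components and that of its dual. Bertapelle
conjectured, and Loerke proved, that this is Grothendieck's pairing up to sign. We
give a short proof which uses neither rigid uniformisation nor the monodromy
pairing. It rests on a single identity between extensions of a finite flat group
scheme by $\Gm$, valid for every type of reduction.
\end{abstract}

\section{Introduction}

Let $R$ be a complete discrete valuation ring of characteristic $p>0$, with
fraction field $K$ and algebraically closed residue field $k$. Let $A$ and $A'$ be
the N\'eron models of an abelian variety $A_K$ and of its dual, and let $\phi_A$,
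$\phi_{A'}$ be their groups of components. The failure of the Poincar\'e
biextension to extend to $A\times A'$ is measured by \emph{Grothendieck's pairing}
\[
\GP\colon\phi_A\times\phi_{A'}\longrightarrow\Q/\Z,
\]
\cite{sga7}, exp.\ IX, 1.2. Werner, \cite{We}, proved it perfect for semistable
reduction, and Suzuki, \cite{Su}, in general.

A second pairing comes from flat duality. For a finite flat $R$-group scheme $N$,
Bester, \cite{Bes}, defined a group $\F(N)$ and a pairing
\[
\HH^2_k(R,N^D)\times\F(N)\longrightarrow\Q/\Z .
\]
Suppose that $A_K$ has semistable reduction and that $n$ kills $\phi_A$ and
$\phi_{A'}$. Bertapelle, \cite{Be03}, extended Bester's pairing to the quasi-finite
kernels $A_n$ and $A'_n$. As $\phi_A$ is a subgroup of $\HH^2_k(R,A_n)$ and
$\phi_{A'}$ is a quotient of $\F(A'_n)$, she obtained a pairing $\BP$ of the groups
of components, and conjectured that it is Grothendieck's. Away from $p$ this is
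\cite{Be03}, 4.1, proposition 2.

The equality $\BP=\pm\GP$ is the main theorem of Loerke's paper, \cite{Lo},
theorem 3.4.3. His proof passes to the torus of the rigid uniformisation, computes
Bester's pairing there with derived and \v Cech cup products, and concludes by
Werner's comparison of $\GP$ with the monodromy pairing. Suzuki, \cite{Su}, \S5,
relates both Grothendieck's pairing and Bertapelle's construction to one duality
morphism on the ind-rational pro-\'etale site of $k$. He works with his own version
of Bester's pairing, which he does not compare with the original.

The proof given here starts from the definition of $\GP$. Let $N$ be the finite
part of $A'_n$. Dividing a point $a\in A(K)$ by $n$ gives an $N^D$-torsor over $K$.
On the other hand, $\GP(a,-)$ gives a homomorphism $N\to\Z/n$, hence
$\mu_n\to N^D$. We show that, modulo torsors which extend over $R$, \emph{the
division torsor of $a$ is induced along $\mu_n\to N^D$ from the torsor of $n$-th
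roots of a uniformiser}. By functoriality, Bester's pairing then has to be
evaluated only on the unit section of $\Z/n$, where a cup product does nothing.

The closest earlier statement is due to Gillibert, \cite{Gi}, th\'eor\`eme 1.1.
Using log flat cohomology, he shows that such a division torsor extends over $R$
if and only if $\GP(a,-)$ vanishes on the image of $N$. Proposition \ref{key} is a
quantitative form of his criterion, proved in the ordinary flat topology. The use
of the N\'eron model of $\Gm$ is Grothendieck's, and comparisons of $\GP$ with
other local dualities go back to B\'egueri, \cite{Beg}, and McCallum, \cite{McC}.

Section 2 recalls the two pairings, and section 3 contains the comparison. We take
the definitions of Bester and Bertapelle, with their normalisations, in the form
recorded in \cite{Lo}, 3.3 and 3.4. None of the results proved in \cite{Lo} is
used.

\section{The Two Pairings}

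Fix a uniformiser $\pi$ and an integer $n\geq1$ which kills $\phi_A$ and
$\phi_{A'}$. Let $i\colon\Spec k\to\Spec R$ be the closed point. Group schemes are
commutative, and abstract groups are regarded as constant group schemes.
Cohomology and $\Ext$ refer to the fppf topology. We write $G_n$ for the kernel of
multiplication by $n$, $N^D$ for the Cartier dual and $G^\ast$ for the Pontrjagin
dual. Every sheaf $G$ over $R$ has an exact sequence of local cohomology
\begin{equation}\label{loc}
\HH^1(R,G)\longrightarrow\HH^1(K,G)\overset{\partial}{\longrightarrow}
\HH^2_k(R,G)\longrightarrow\HH^2(R,G),
\end{equation}
and smooth group schemes have no higher cohomology over $R$, \cite{Gr},
th\'eor\`eme 11.7. Until section \ref{semistable}, the reduction of $A_K$ is
arbitrary.

\subsection{Grothendieck's Pairing}

The N\'eron model $\G$ of $\mathbb G_{m,K}$ satisfies $\G(R)=K^\times$, and the
valuation gives an exact sequence
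\begin{equation}\label{neronGm}
0\longrightarrow\mathbb G_{m,R}\longrightarrow\G\overset{\nu}{\longrightarrow}
i_\ast\Z\longrightarrow0 .
\end{equation}
The Poincar\'e biextension $P$ of $(A_K,A'_K)$ by $\Gm$ extends uniquely to a
biextension $\PP$ of $(A,A')$ by $\G$. By definition, $\GP$ is the class of the
biextension of $(\phi_A,\phi_{A'})$ by $\Z$ from which $\nu_\ast\PP$ is pulled
back; see \cite{sga7}, exp.\ VIII, \S7, or \cite{Bo}, \S4.

We spell this out with the first variable fixed. Let $a\in A(K)=A(R)$ have class
$x\in\phi_A$. The fibre $\PP_a$ is an extension of $A'$ by $\G$ whose generic fibre
is $P_a$. Its group of components is an extension of $\phi_{A'}$ by $\Z$, and the
class of the latter in $\Ext^1(\phi_{A'},\Z)=\phi_{A'}^\ast$ is $\GP(x,-)$. Define
$\chi_x\colon\phi_{A'}\to\Z/n$ by
\[
\GP(x,y)=\chi_x(y)/n ,
\]
and let $\eps$ denote the extension $0\to\Z\xrightarrow{n}\Z\to\Z/n\to0$. Then the
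extension of groups of components is $\chi_x^\ast\eps$. So there is a morphism of
extensions
\begin{equation}\label{gp}
\begin{CD}
0@>>>\G@>>>\PP_a@>>>A'@>>>0\phantom,\\
@.@VV{\nu}V@VVV@VVV\\
0@>>>i_\ast\Z@>{n}>>i_\ast\Z@>>>i_\ast(\Z/n)@>>>0,
\end{CD}
\end{equation}
whose right vertical arrow is $A'\to i_\ast\phi_{A'}$ followed by $\chi_x$.

\subsection{Bester's Pairing}

For $r\geq1$, let $\theta_r\in\HH^2_k(R,\mu_r)$ be the image under $\partial$ of
the torsor of $r$-th roots of $\pi$. By \eqref{loc} and the Kummer sequence,
$\HH^2_k(R,\mu_r)=K^\times/R^\times K^{\times r}$. The valuation identifies this
group with $\frac1r\Z/\Z$, and $\theta_r$ with $1/r$.

Write $n=qm$, with $q$ a power of $p$ and $m$ prime to $p$. For a finite flat
$R$-group scheme $N$ killed by $n$, the group $\F(N)$ and the pairing
\[
\langle\ ,\ \rangle\colon\HH^2_k(R,N^D)\times\F(N)\longrightarrow\Q/\Z
\]
are the sums of the following two parts.

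If $N$ is killed by $m$, then $\F(N)=N(R)$, and the pairing is the cup product
with values in $\HH^2_k(R,\mu_m)=\frac1m\Z/\Z$. Thus
$\langle\eta,s\rangle=s_\ast\eta$, where $s$ is viewed as a homomorphism
$N^D\to\mu_m$.

If $N$ is killed by $q$, choose a resolution $0\to N\to G\to H\to0$ by smooth
connected formal groups. Then $\F(N)$ is the cokernel of
$\pi_1(G(R))\to\pi_1(H(R))$, where $G(R)$ and $H(R)$ are regarded as proalgebraic
groups over $k$. Let $\rho\colon R_{\rm fl}\to R_{\text{\rm\'et}}$ be the change of
topology, and let $L$ be the left derived functor of $\pi_0$, composed with the
Greenberg functor. Then $\F(N)=L(\RR\rho_\ast N)$. The projection to $\pi_0$ gives
a natural morphism $u\colon Y\to L(Y)$, which is the identity on constant groups.
Bester forms the composition
\begin{equation}\label{bester}
\RR\rho_\ast N^D\overset{\cup}{\longrightarrow}
\rshom(\RR\rho_\ast N,\RR\rho_\ast\mu_q)\overset{L}{\longrightarrow}
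\rshom(\F(N),\F(\mu_q)),
\end{equation}
applies $\HH^2_k$ and evaluates at an element of $\F(N)$; see \cite{Bes}, 2, lemmas
6.2 and 6.3. The result lies in $\HH^2_k(R,\F(\mu_q))$. This group is identified
through $u$ with $\HH^2_k(R,\mu_q)=\frac1q\Z/\Z$. (For the role of this
identification, see the remarks after theorem \ref{main}.)

The functor $\F$ is exact, and it is the identity on constant groups, \cite{Bes},
1, 3.7--3.9. We need two formal properties of the pairing.

\begin{lemma}\label{formal}\leavevmode
\begin{enumerate}
\item Let $g\colon N_1\to N_2$ be a homomorphism of finite flat $R$-group schemes
killed by $n$. Then $\langle g^D_\ast\eta,s\rangle=\langle\eta,\F(g)s\rangle$ for
$\eta\in\HH^2_k(R,N_2^D)$ and $s\in\F(N_1)$.
\item For $N=\Z/n$ we have $\langle\theta_n,1\rangle=1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $g$ and $g^D$ are adjoint for the Cartier pairings, the cup product is
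natural, and $L$ is a functor. This gives ({\it i}).

The section $1$ of $\Z/r$, viewed as a character of $\mu_r$, is the identity. So
the cup product with $1$ is the identity as well. For $r=m$ this says that
$\langle\theta_m,1\rangle=1/m$. Now let $r=q$. Since $u$ is natural and is the
identity on $\Z/q$, the second arrow of \eqref{bester} for $N=\Z/q$ is composition
with $u$. Hence
\[
\langle\theta_q,1\rangle=u(\theta_q\cup1)=u(\theta_q)=1/q .
\]
Finally, the dual of $\Z/n\to\Z/q$ is the inclusion $\mu_q\to\mu_n$, which sends
$\theta_q$ to $m\theta_n$. By ({\it i}) we get $m\langle\theta_n,1\rangle=1/q$, and
in the same way $q\langle\theta_n,1\rangle=1/m$. As $q$ and $m$ are coprime,
({\it ii}) follows.
\end{proof}

\section{Comparison of the Pairings}

\subsection{Division Torsors}

Let $N$ be a finite flat group scheme over $S=R$ or $K$. Every extension of $N$ by
$\Gm$ splits locally in the flat topology, \cite{sga7}, exp.\ VIII, 3.3.1. Sending
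an extension to the torsor of its retractions onto $\Gm$ therefore gives an
isomorphism
\begin{equation}\label{exttors}
\Ext^1_S(N,\Gm)=\HH^1(S,N^D),
\end{equation}
functorial in $N$ and $S$. We use it as an identification.

Let $\sigma\colon\Z\to\G$ be the homomorphism with $\sigma(1)=\pi$. For
$a\in A(K)$, let $\kappa(a)\in\HH^1(K,A_{K,n})$ be the class of the \emph{division
torsor} $\{b: nb=a\}$. The following two descriptions are standard.

\begin{lemma}\label{torsors}\leavevmode
\begin{enumerate}
\item The generic fibre of $\sigma_\ast\eps$ is the torsor of $n$-th roots of
$\pi$. Thus its image under $\partial$ is $\theta_n$.
\item Under the Weil duality $A_{K,n}=(A'_{K,n})^D$, the restriction of $P_a$ to
$A'_{K,n}$ is $\kappa(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $K$, a retraction of $\sigma_\ast\eps$ is a homomorphism $\Z\to\Gm$ sending
$n$ to $\pi$. This is ({\it i}).

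Let $b$ be a point of $A_K$, with values in some $K$-scheme, such that $nb=a$. The
two group laws of $P$ identify $P_a$ with the pull-back of $P_b$ under
$n\colon A'_K\to A'_K$, and this pull-back is canonically split over $A'_{K,n}$. So
$b$ determines a retraction of $P_a|_{A'_{K,n}}$, and the construction is additive
in $b$. For $a=0$ it attaches to $b\in A_{K,n}$ a character of $A'_{K,n}$. This is
the definition of the Weil duality, whose sign we fix accordingly. We have thus
obtained a morphism of torsors, which proves ({\it ii}).
\end{proof}

Now let $f\colon N\to A'$ be any homomorphism from a finite flat $R$-group scheme.
Since $R$ is henselian, $N$ and $N_k$ have the same connected components. Hence
$N_k\to A'_k\to\phi_{A'}$ extends uniquely to a homomorphism
\[
c\colon N\longrightarrow\phi_{A'}
\]
to the constant $R$-group scheme $\phi_{A'}$.

\begin{prop}\label{key}
Let $a\in A(K)$ have class $x\in\phi_A$, and put
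$\chi=\chi_x\circ c\colon N\to\Z/n$. Then
\[
\partial(f^\ast P_a)=\chi^D_\ast\,\theta_n\qquad\text{in }\HH^2_k(R,N^D).
\]
\end{prop}

\begin{proof}
We compare two extensions of $N$ by $\G$ over $R$, namely $f^\ast\PP_a$ and
$\chi^\ast\sigma_\ast\eps$.

By \eqref{gp}, the push-out $\nu_\ast f^\ast\PP_a$ is the pull-back of
$i_\ast\eps$ along $N\to A'\to i_\ast(\Z/n)$. Since $\nu(\pi)=1$, the composition
$\nu\sigma$ is the canonical map $\Z\to i_\ast\Z$. So
$\nu_\ast\chi^\ast\sigma_\ast\eps$ is the pull-back of $i_\ast\eps$ along
$N\xrightarrow{\chi}\Z/n\to i_\ast(\Z/n)$. These two maps $N\to i_\ast(\Z/n)$ are
equal, because a map to $i_\ast(\Z/n)$ is the same as a map $N_k\to\Z/n$, and both
correspond to $\chi|_{N_k}$. Hence the two push-outs agree.

The sequence \eqref{neronGm} gives an exact sequence
\[
\Ext^1_R(N,\Gm)\longrightarrow\Ext^1_R(N,\G)\overset{\nu_\ast}{\longrightarrow}
\Ext^1_R(N,i_\ast\Z).
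\]
Therefore $f^\ast\PP_a-\chi^\ast\sigma_\ast\eps$ comes from
$\Ext^1_R(N,\Gm)=\HH^1(R,N^D)$. Restrict to $K$, where $\G=\Gm$, and apply
$\partial$. By \eqref{loc}, classes from $\HH^1(R,N^D)$ are killed, so that
\[
\partial(f^\ast P_a)=\chi^D_\ast\,\partial\bigl((\sigma_\ast\eps)_K\bigr).
\]
The right-hand side is $\chi^D_\ast\theta_n$ by lemma \ref{torsors}, ({\it i}).
\end{proof}

\subsection{The Case of Semistable Reduction}\label{semistable}

Assume now that $A_K$ has semistable reduction. Multiplication by $n$ on $A$ and on
$A'$ is then flat and quasi-finite, and it is surjective on identity components,
\cite{BLR}, 7.3, lemmas 1 and 2. We recall the three maps which define $\BP$.

First, the exact sequence $0\to A_n\to A\xrightarrow{n}A^0\to0$ has a connecting
morphism
\[
\delta\colon\phi_A=A(K)/A^0(R)=\HH^1_k(R,A^0)\longrightarrow\HH^2_k(R,A_n).
\]
Connecting morphisms commute with the boundary maps of local cohomology up to a
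universal sign. So for $a\in A(K)$ with class $x$ we have
\begin{equation}\label{delta}
\delta(x)=\pm\,\partial\kappa(a).
\end{equation}

Second, let $f\colon N\to A'$ be the inclusion of the finite part $N$ of $A'_n$.
This is a finite flat group scheme with the same special fibre as $A'_n$, and
$\F(A'_n)$ is defined to be $\F(N)$. Since $A'^0(k)$ is $n$-divisible, $N(k)$ maps
onto $\phi_{A'}$. Thus $c\colon N\to\phi_{A'}$ is faithfully flat, and the
exactness of $\F$ gives a surjection
\[
\F(c)\colon\F(A'_n)\longrightarrow\phi_{A'} .
\]

Third, let $w\colon A_{K,n}=(A'_{K,n})^D\to N_K^D$ be dual to the inclusion of
$N_K$. Bertapelle's map $\Gamma\colon\HH^2_k(R,A_n)\to\F(A'_n)^\ast$, \cite{Be03},
lemma 14, is induced by $w$ and by Bester's pairing for $N$:
\begin{equation}\label{Gamma}
\Gamma(\partial\xi)(s)=\langle\partial w_\ast\xi,s\rangle
\qquad\text{for }\xi\in\HH^1(K,A_{K,n}),\ s\in\F(N).
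\end{equation}
This formula determines $\Gamma$. Indeed, $\HH^1(R,A^0)=\HH^2(R,A)=0$ gives
$\HH^2(R,A_n)=0$, so $\partial$ is surjective.

\begin{defn}
The pairing of groups of components \emph{induced by Bester's pairing} is the
homomorphism $\BP$ which makes the square
\[
\begin{CD}
\phi_A@>{\delta}>>\HH^2_k(R,A_n)\\
@V{\BP}VV@VV{\Gamma}V\\
\phi_{A'}^\ast@>{\F(c)^\ast}>>\F(A'_n)^\ast
\end{CD}
\]
commute.
\end{defn}

It is unique because $\F(c)$ is surjective. Its existence will come out of the
proof below.

\begin{remark}
This is the square of \cite{Lo}, 3.5. In \cite{Lo}, 3.4, the horizontal maps are
described through the uniformisations $A_K=E_K/M_K$ and $A'_K=E'_K/M'_K$, and the
two descriptions agree up to sign. There $\phi_A$ is the image of
$\HH^2_k(R,T_n)=\phi_T/n\phi_T$, where $T_K$ is the torus of $E_K$. By naturality of
$\kappa$ and \eqref{delta}, the map from this group to $\HH^2_k(R,A_n)$ is the
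surjection onto $\phi_A$ followed by $\pm\delta$. Likewise $\phi_{A'}$ is the image
of $\F(A'_n)$ in $M'/nM'$, under the map which lifts a point to $E'$ and multiplies
it by $n$. On $N$ this map is $c$, followed by the injection
$\phi_{A'}\to M'/nM'$ which the snake lemma attaches to multiplication by $n$ on
$0\to M'\to\phi_{E'}\to\phi_{A'}\to0$.
\end{remark}

\begin{thm}\label{main}
Let $A_K$ have semistable reduction, and let $n$ kill $\phi_A$ and $\phi_{A'}$.
Then
\[
\Gamma(\delta x)(s)=\pm\,\GP(x,\F(c)s)
\qquad\text{for all }x\in\phi_A,\ s\in\F(A'_n),
\]
with a universal sign. In particular, $\BP$ exists and $\BP=\pm\GP$.
\end{thm}

\begin{proof}
Lift $x$ to $a\in A(K)$ and put $\chi=\chi_x\circ c$. By lemma \ref{torsors},
({\it ii}), and the functoriality of \eqref{exttors}, we have
$w_\ast\kappa(a)=f^\ast P_a$. Since $\F$ is the identity on constant groups,
$\F(\chi)=\chi_x\circ\F(c)$. Therefore
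\begin{align*}
\pm\,\Gamma(\delta x)(s)
&=\langle\partial(f^\ast P_a),s\rangle
&&\text{by \eqref{delta} and \eqref{Gamma},}\\
&=\langle\chi^D_\ast\theta_n,s\rangle
&&\text{by proposition \ref{key},}\\
&=\chi_x(\F(c)s)\cdot\langle\theta_n,1\rangle
&&\text{by lemma \ref{formal}, ({\it i}),}\\
&=\GP(x,\F(c)s)
&&\text{by lemma \ref{formal}, ({\it ii}).}\qedhere
\end{align*}
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The theorem presupposes an identification of $\HH^2_k(R,\F(\mu_q))$ with
$\frac1q\Z/\Z$, since changing it by a unit of $\Z/q$ multiplies the $p$-part of
$\BP$ by that unit. Ours is the one in \cite{Lo}: see the map $d$ in the proof of
proposition 3.3.5 there. The first three lines of the above computation do not
depend on this choice. They hold for every pairing which is functorial in $N$, with
values in any abelian group.

\item In particular, the proof applies to Suzuki's version of the pairing,
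\cite{Su}, 5.2.1. There one takes the cup product
\[
\RR\Gamma(R,N)\otimes^{\mathrm L}\RR\Gamma_k(R,N^D)\longrightarrow
\RR\Gamma_k(R,\Gm)=\Z[-1]
\]
of complexes of sheaves over $k$, the last equality being the valuation. A class in
$\HH^2_k(R,N^D)$ then defines an element of
$\Ext^1(\RR\Gamma(R,N),\Z)=\F(N)^\ast$, functorially in $N$. For $N=\Z/n$, the class
$\theta_n=\partial((\sigma_\ast\eps)_K)$ goes to
$\pm\nu_\ast\sigma_\ast\eps=\pm\eps\in\Ext^1(\Z/n,\Z)$. Hence
$\langle\theta_n,1\rangle=\pm1/n$ for this version too.

\item Semistability was used only to set up $\delta$, $\Gamma$ and the surjection
$\F(c)$. For an abelian variety with arbitrary reduction, and any homomorphism
$f\colon N\to A'$ from a finite flat group scheme killed by $n$, the same
computation gives
\[
\langle\partial(f^\ast P_a),s\rangle=\GP(x,\F(c)s)\qquad\text{for all }s\in\F(N).
\]
\end{enumerate}
\end{remarks}

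\begin{thebibliography}{SGA7}

\bibitem[Beg]{Beg} L.~B\'egueri, \emph{Dualit\'e sur un corps local \`a corps
r\'esiduel alg\'ebriquement clos}, M\'em. Soc. Math. France (N.S.) 4 (1980).

\bibitem[Be03]{Be03} A.~Bertapelle, \emph{Local flat duality of abelian varieties},
Manuscripta Math. 111 (2003), 141--161.

\bibitem[Bes]{Bes} M.~Bester, \emph{Local flat duality of abelian varieties}, Math.
Ann. 235 (1978), 149--174.

\bibitem[Bo]{Bo} S.~Bosch, \emph{Component groups of abelian varieties and
Grothendieck's duality conjecture}, Ann. Inst. Fourier 47 (1997), 1257--1287.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron Models},
Ergebnisse der Math. (3) 21, Springer (1990).

\bibitem[Gi]{Gi} J.~Gillibert, \emph{Cohomologie log plate, actions mod\'er\'ees et
structures galoisiennes}, J. reine angew. Math. 666 (2012), 1--33; arXiv:0905.1902.

\bibitem[Gr]{Gr} A.~Grothendieck, \emph{Le groupe de Brauer III}, in: Dix expos\'es
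sur la cohomologie des sch\'emas, North-Holland (1968), 88--188.

\bibitem[Lo]{Lo} K.~Loerke, \emph{Cup products and pairings for abelian varieties},
arXiv:0909.3940 (2009).

\bibitem[McC]{McC} W.~McCallum, \emph{Duality theorems for N\'eron models}, Duke
Math. J. 53 (1986), 1093--1124.

\bibitem[SGA7]{sga7} A.~Grothendieck et al., \emph{Groupes de monodromie en
g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer (1972).

\bibitem[Su]{Su} T.~Suzuki, \emph{Grothendieck's pairing on N\'eron component
groups: Galois descent from the semistable case}, Kyoto J. Math. 60 (2020),
593--716; arXiv:1410.3046.

\bibitem[We]{We} A.~Werner, \emph{On Grothendieck's pairing of component groups in
the semistable reduction case}, J. reine angew. Math. 486 (1997), 205--215.

\end{thebibliography}

\end{document}
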